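\documentclass[reqno,11pt]{amsart}
\usepackage[text={155mm,235mm},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Hd}{H_{\bar{\partial}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cone}{\mathrm{Cone}}

\begin{document}

\title[Dolbeault cohomology of singular blow-ups]{Leray-Hirsch theorem and blow-up formula for Dolbeault cohomology of singular complex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We blow up an arbitrary complex space along an arbitrary closed subspace, and show that the explicit blow-up formula for Dolbeault cohomology (in the sense of Du Bois) holds over all open subsets if and only if the exceptional fibers have the Betti numbers of a fixed projective space. We also obtain a Leray-Hirsch theorem for proper maps which need not be locally trivial, flat or K\"ahler. The applications concern singular centers, weighted blow-ups and hypersurfaces.
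\end{abstract}

\maketitle

\section{Introduction}
In many situations the center of a blow-up, the ambient space, or some fibers of a proper map are singular. This causes little trouble in topology, because the stalks of a proper direct image of the constant sheaf are the cohomology groups of the fibers. Sheaves of holomorphic forms have no such property. We show that the topology of the fibers nevertheless governs the Leray-Hirsch theorem and the blow-up formula for Dolbeault cohomology.

Our complex spaces are Hausdorff, second countable and finite-dimensional. They may be noncompact, reducible or nonreduced. For such a space $X$ we put
\[
\Hd^{p,q}(X)=H^q(X,\DB_X^p),
\]
where $\DB^p_X$ is the $p$-th Du Bois complex \cite{DB,GN}. This is the $\bar\partial$-cohomology of the smooth forms on a hyperresolution of $X$. It depends only on the reduction of $X$, and it is the usual Dolbeault cohomology for manifolds and orbifolds. K\"ahler differentials are not suitable for our purpose, see Remark \ref{kahler}.

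Cordero, L. et al. \cite{CFGU} and Meng, L. \cite[Theorem 1.1]{M1} proved Leray-Hirsch theorems for holomorphic fiber bundles over complex manifolds. The next theorem contains Meng's, and allows the base to be singular and the fibers to degenerate. By a submersion we mean a map which is locally a projection $X\times\C^d\to X$.

\begin{thm}\label{LH}
Let $f:Y\to X$ be a proper holomorphic map of complex spaces such that

$(a)$ the sheaves $R^jf_*\R$ are locally constant,

$(b)$ every fiber along which $f$ is not a submersion is in the Fujiki class $\mathcal C$.\\
Suppose that classes $e_i\in\Hd^{u_i,v_i}(Y)$, $1\le i\le r$, restrict to a basis of $\Hd^{*,*}(Y_x)$ on each fiber $Y_x$. Then, for all $p$, $q$, we have an isomorphism
\[
\sum_{i=1}^rf^*(\bullet)\cup e_i:\bigoplus_{i=1}^r\Hd^{p-u_i,q-v_i}(X)\longrightarrow\Hd^{p,q}(Y).
\]
\end{thm}

Neither $(a)$ nor $(b)$ can be omitted, see Remarks \ref{exa} and \ref{exb}.

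For compact manifolds, the Dolbeault blow-up formula is due to Rao, S., Yang, S. and Yang, X.-D. \cite{RYY}, see also Stelzig, J. \cite{St}. Angella, D. et al. \cite{ASTT} treated manifolds and orbifolds under additional assumptions. Meng, L. \cite[Theorem 1.2]{M1} gave an explicit isomorphism on all complex manifolds. The formula has since been extended to bundle coefficients \cite{RYY2,M2}, to supports \cite{M3} and to derived coefficients \cite{LR}. Apart from the orbifold cases, the ambient space and the center are smooth in all these results, and Liu, W. and Rao, S. \cite{LR} showed that the formula can fail on singular spaces.

We determine exactly when it survives. The exceptional divisor of any blow-up is a Cartier divisor, and this suffices to define its Gysin map (Lemma \ref{gysin}). So Meng's map always makes sense. For $k\le\infty$, we call a graded linear map a \emph{$k$-isomorphism} if it is bijective in degrees $<k$ and injective in degree $k$. On Dolbeault cohomology the degree is $p+q$.

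\begin{thm}\label{main}
Let $\pi:\widetilde X\to X$ be the blow-up of a complex space $X$ along a closed subspace $Z$. Let $i_E:E\to\widetilde X$ be the exceptional divisor, $\rho=\pi|_E:E\to Z$, and $h$ the first Chern class of $\OO_E(-1)=\OO_{\widetilde X}(E)|_E$. Fix $r\ge1$. For an open set $U\subseteq X$, consider
\[
\Phi_U=\pi^*+\sum_{i=1}^{r-1}i_{E*}\circ(h^{i-1}\cup)\circ\rho^*:\ \Hd^{p,q}(U)\oplus\bigoplus_{i=1}^{r-1}\Hd^{p-i,q-i}(Z\cap U)\longrightarrow\Hd^{p,q}(\pi^{-1}U).
\]
The following conditions are equivalent:

$(1)$ every fiber $\pi^{-1}(z)$, $z\in Z$, has the Betti numbers of $\PP^{r-1}$,

$(2)$ $\Phi_U$ is an isomorphism for all $U$, $p$, $q$,

$(3)$ for all $p$, the same expression gives an isomorphism in $D^b(\OO_X)$
\[
\Phi^p:\DB^p_X\oplus\bigoplus_{i=1}^{r-1}\DB_Z^{p-i}[-i]\longrightarrow R\pi_*\DB^p_{\widetilde X}.
\]
More precisely, for any $k$, all $\Phi_U$ are $k$-isomorphisms if and only if the map
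\begin{equation}\label{fibermap}
(1,h,\ldots,h^{r-1}):\bigoplus_{i=0}^{r-1}\R[-2i]\longrightarrow H^*(\pi^{-1}(z),\R)
\end{equation}
is a $k$-isomorphism for every $z\in Z$.
\end{thm}

If $X$ and $Z$ are smooth and $r$ is the codimension, $(1)$ is evident and we recover \cite[Theorem 1.2]{M1}. For singular spaces, the closest earlier result is the descent theorem of Du Bois, Ph. \cite{DB} and Guill\'en, F. and Navarro Aznar, V. \cite{GN}. It compares $\widetilde X$ with $E$, but leaves the cohomology of $E$ to be computed. This is the main difficulty, since $(1)$ does not imply that $\rho$ is locally trivial. For regularly embedded centers in schemes there is also a formula for derived Hodge cohomology \cite[Section 9.4]{BL}, which is a different theory.

In Section 2 we prove a fiber principle, which replaces the gluing principle of \cite{M1}. Theorems \ref{LH} and \ref{main} are deduced from it in Sections 3 and 4. Section 5 contains the applications.

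\begin{rem}
The model for the fiber principle is the strictness of morphisms in Saito's theory of mixed Hodge modules \cite{Sa1,Sa2}, and the filtration in Lemma \ref{filtration} imitates the Kashiwara-Malgrange filtration used there. Our proof uses no Hodge modules and needs no K\"ahler condition on the map. It relies on the logarithmic complexes of $\mathbb Q$-divisors \cite{EV} and on a variant of the mixed Hodge structures on deleted neighborhoods \cite{Na,DH}.
\end{rem}

\section{A fiber principle}
A compact complex space is in the class $\mathcal C$ if its reduction is a holomorphic image of a compact K\"ahler manifold. Subspaces of a member of $\mathcal C$, and spaces which are projective over it, are in $\mathcal C$ \cite{F1}. Deligne's mixed Hodge theory \cite{D2,D3} applies to this class \cite{F2}. In particular, if $Y\in\mathcal C$, then $H^*(Y,\R)$ has a mixed Hodge structure with $\gr_F^pH^{p+q}(Y,\C)=\Hd^{p,q}(Y)$.

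For a proper map $f:Y\to X$ and classes $e_i\in\Hd^{u_i,v_i}(Y)$, let $\mathcal K^p$ be the cone of
\begin{equation}\label{sheafLH}
\sum_{i=1}^rf^*(\bullet)\cup e_i:\bigoplus_{i=1}^r\DB_X^{p-u_i}[-v_i]\longrightarrow Rf_*\DB_Y^p.
\end{equation}

\begin{prop}[Fiber principle]\label{principle}
Let $x\in X$ be a point with $Y_x\in\mathcal C$. Let $V$ be a finite-dimensional graded real mixed Hodge structure and $\lambda:V\to H^*(Y,\R)$ a graded linear map. Denote its restrictions to the fibers by $\lambda_y:V\to H^*(Y_y,\R)$. Assume that

$(i)$ $\lambda_y$ is a $k$-isomorphism for every $y\in X$,

$(ii)$ $\lambda_x$ is a morphism of mixed Hodge structures,

$(iii)$ there is a basis $w_1,\ldots,w_r$ of $\gr_FV_\C$ with $w_i\in\gr_F^{u_i}V_\C^{u_i+v_i}$ and $(\gr_F\lambda_x)(w_i)=e_i|_{Y_x}$.\\
Then $\mathcal H^q(\mathcal K^p)_x=0$ for $p+q<k$.
\end{prop}

We shall cut the sheaves of forms into pieces supported on the compact fiber, one local coordinate of $X$ at a time. Hodge theory applies to these pieces, and Nakayama's lemma leads back to the whole sheaves.

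\subsection{Hyperresolutions}
A \emph{diagram} over $Y$ consists of proper maps $\varepsilon:Y_\mu\to Y$, indexed by a finite ordered set, and compatible maps $Y_\mu\to Y_\nu$ over $Y$ for $\mu\ge\nu$. Given sheaves $\mathcal F_\mu$ on $Y_\mu$ with compatible pullbacks, $R\varepsilon_*\mathcal F$ is the total complex of
\begin{equation}\label{tot}
\bigoplus_{l\ge0}\ \bigoplus_{\mu_0<\cdots<\mu_l}R\varepsilon_*\mathcal F_{\mu_l}[-l].
\end{equation}
Cup products are given by the Alexander-Whitney formula. For coherent sheaves on manifolds we use the Dolbeault resolution $\mathcal F\otimes_\OO\mathcal A^{0,\bullet}$, which is exact in $\mathcal F$ because $\mathcal C^\infty$ is flat over $\OO$ \cite{Ma}. For other sheaves we use Godement resolutions.

\begin{thm}[{\cite{DB}, \cite[Section 4]{GN}}]\label{GN}
Every complex space $Y$ carries a filtered complex resolving $\C_Y$, whose graded pieces are $\DB_Y^p[-p]$ with $\DB^p_Y\in D^b_{\mathrm{coh}}(\OO_Y)$. It is functorial, commutes with restriction to open sets, and has the following properties.

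$(1)$ It is the holomorphic de Rham complex if $Y$ is smooth. In general it is $R\varepsilon_*\Omega^\bullet_{Y_\bullet}$, for any cubical hyperresolution $Y_\bullet\to Y$.

$(2)$ Let $\pi:Y'\to Y$ be proper and an isomorphism outside a closed subspace $Z\subseteq Y$, and let $E=\pi^{-1}(Z)$. Then restriction induces an isomorphism
\[
\Cone(\DB_Y^p\to R\pi_*\DB^p_{Y'})\longrightarrow\Cone(\DB_Z^p\to R\pi_*\DB^p_E).
\]
\end{thm}

A hyperresolution is a diagram of manifolds obtained by iterating squares as in $(2)$. Such squares are stable under base change, so for any $Z\to Y$ we have
\begin{equation}\label{bc}
\DB_Z^p=R\varepsilon_*\DB^p_{Z\times_YY_\bullet}.
\end{equation}

We call $Y_\bullet$ \emph{adapted} to finitely many closed subspaces of $Y$ if each $Y_\mu$ carries a simple normal crossing divisor $D_\mu$ with the following property. The inverse image in $Y_\mu$ of any of these subspaces, and of any component of $D_\nu$ for $\nu\le\mu$, is a union of components of $Y_\mu$ and of $D_\mu$.

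In the construction of \cite[Expos\'e I, Section 2]{GNPP}, each connected manifold is obtained by resolving an irreducible space, after the manifolds to which it maps have been chosen. Taking a log resolution at each step gives an adapted hyperresolution, which is projective over relatively compact subsets of $Y$. In the same way, a proper map $Y\to X$ has a hyperresolution $Y_\bullet\to X_\bullet$ which is adapted as a single diagram.

\subsection{Forms with prescribed vanishing}
Let $M$ be a connected manifold with a simple normal crossing divisor $D$. A \emph{stratum} is a connected component of an intersection of components of $D$, and $M$ itself counts as a stratum. For an effective $\mathbb Q$-divisor $A$ with support $|A|\subseteq D$, consider the graded ideal
\[
\Omega\langle A\rangle=\Omega_M^\bullet(\log|A|)(-\lceil A\rceil)\subseteq\Omega^\bullet_M.
\]
Let $T$ be a union of strata. We define $G(A,T)$ as the quotient of $\Omega\langle A\rangle$ by the sections which, along every stratum $S\subseteq T$, lie in $\sum_{P\supseteq S}\Omega\langle A+\epsilon P\rangle$ for small $\epsilon>0$. Here $P$ runs over components of $D$. The sheaf $G(A,T)$ is a coherent graded $\Omega^\bullet_M$-module.

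Near a point, choose coordinates $z_1,\ldots,z_d$ such that $D\subseteq\{z_1\cdots z_d=0\}$, and write $A=\sum a_i\{z_i=0\}$. A germ of a holomorphic form is a convergent series in the monomials
\[
\omega_{m,I}=z^m\bigwedge_{i\in I}\frac{dz_i}{z_i},\qquad m\in\mathbb N^d,\quad m_i>0\text{ for }i\in I.
\]
It lies in $\Omega\langle A\rangle$ if and only if $m\ge a$ for all its monomials. The stalk of $G(A,T)$ is therefore the space of convergent series in those $\omega_{m,I}$ for which
\begin{equation}\label{monomial}
m\ge a\qquad\text{and}\qquad S_m:=\{z_i=0\text{ for all $i$ with }m_i=a_i\}\subseteq T.
\end{equation}

\begin{lem}\label{basic}
$(1)$ Let $(M',D',T')$ be similar data and $u:M'\to M$ a holomorphic map with $u(T')\subseteq T$. Assume that the inverse image of each component of $D$ is $M'$ or is contained in $D'$. If $u(M')\subseteq|A|$, then $u^*\Omega\langle A\rangle=0$. Otherwise $u^*$ maps $G(A,T)$ to $G(u^*A,T')$.

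$(2)$ The sheaves $G(A,S)$ on the diagram of strata $S\subseteq T$ resolve $G(A,T)$. In particular, $G^p(0,T)=\DB^p_T$.
\end{lem}
\begin{proof}
$(1)$ A section of $\Omega\langle A\rangle$ pulls back to zero on each component of $|A|$, which gives the first assertion. In the other case $u^*\Omega\langle A\rangle\subseteq\Omega\langle u^*A\rangle$, because $u^*\lceil A\rceil\ge\lceil u^*A\rceil$. A stratum $S'\subseteq T'$ is mapped into a stratum $S\subseteq T$. For $P\supseteq S$, either $u(M')\subseteq P$ or some component of $u^*P$ contains $S'$. Applying the above to $A+\epsilon P$, we see that $u^*$ passes to the quotients.

$(2)$ On stalks, group the monomials according to $S_m$. Such a group occurs in $G(A,S)$ exactly when $S_m\subseteq S$. The set of strata $S$ with $S_m\subseteq S\subseteq T$ is empty if $S_m\not\subseteq T$. Otherwise it has a smallest element, hence a contractible nerve. This proves the first assertion. Finally, $G(0,S)=\Omega^\bullet_S$, and the diagram of strata computes $\DB_T^p$ by repeated use of Theorem \ref{GN} $(2)$.
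\end{proof}

Now let $B\subseteq\C^n$ be a polydisc centered at $0$ and $g=(g_1,\ldots,g_n):Y\to B$ a proper map. Choose $Y_\bullet$ adapted to the subspaces $\{g_s=0\}$. After shrinking $B$, the multiplicities of the divisors of the $g_s$ on the $Y_\mu$ are bounded.

Let $M$ be a component of some $Y_\mu$. For sequences $\alpha$ of nonnegative rational numbers of length at most $n$, we define unions of strata $T^\alpha\subseteq M$. Put $T^\emptyset=M$ and, if $\alpha$ has length $s-1$,
\[
T^{(\alpha,0)}=T^\alpha\cap\{g_s=0\},\qquad T^{(\alpha,\beta)}=\overline{T^\alpha\cap\{g_s\neq0\}}\cap\{g_s=0\}\quad\text{for }\beta>0.
\]
If $g_s\equiv0$ on $M$ for some $s$ with $\alpha_s>0$, then $T^\alpha$ is empty and we put $G^\alpha=0$ on $M$. Otherwise we put
\[
A^\alpha=\sum_{\alpha_s>0}\alpha_s\,\mathrm{div}(g_s),\qquad G^\alpha=G(A^\alpha,T^\alpha).
\]
The maps of the diagram respect the sets $T^\alpha$. By Lemma \ref{basic} $(1)$, the $G^\alpha$ are sheaves on $Y_\bullet$ with compatible pullbacks. Notice that $G^\emptyset=\Omega^\bullet_{Y_\bullet}$.

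\begin{lem}\label{filtration}
Let $\alpha$ have length $s-1<n$ and let $N$ be sufficiently divisible. Then $G^\alpha=\NN^0$ has a decreasing filtration $\NN^\beta$, $\beta\in\frac1N\mathbb N$, by coherent graded $\Omega^\bullet$-submodules compatible with pullbacks, such that
\[
\NN^\beta/\NN^{\beta+1/N}=G^{(\alpha,\beta)}\quad(\beta\ge0),\qquad g_s:\NN^\beta\xrightarrow{\ \sim\ }\NN^{\beta+1}\quad(\beta>0).
\]
\end{lem}
\begin{proof}
On a component where $G^\alpha=0$ or $g_s\equiv0$, put $\NN^\beta=0$ for $\beta>0$. Elsewhere, let $\NN^\beta$ be the image of $\Omega\langle A^{(\alpha,\beta)}\rangle$ in $G^\alpha$. Pullbacks preserve this filtration, as in the proof of Lemma \ref{basic} $(1)$.

Locally, let $a$ be the coefficient vector of $A^\alpha$ and write $g_s$ as a unit times $z^b$. The assertions are trivial if $b=0$. Otherwise, for $m\ge a$ set
\[
o(m)=\min_{b_i>0}\frac{m_i-a_i}{b_i}\in\tfrac1N\mathbb N.
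\]
The monomials of $\NN^\beta/\NN^{\beta+1/N}$ are those with $S_m\subseteq T^\alpha$ and $o(m)=\beta$. The equality $o(m)=0$ means that $S_m\subseteq\{g_s=0\}$. This settles the case $\beta=0$.

Let $\beta>0$ and $m\ge a+\beta b$. Denote by $S'_m$ the set \eqref{monomial} formed with $a+\beta b$ in place of $a$. Then $o(m)=\beta$ if and only if $S'_m\subseteq\{g_s=0\}$. The closure $T'$ of $T^\alpha\cap\{g_s\ne0\}$ is the union of the coordinate subspaces of $T^\alpha$ whose equations involve only variables $z_i$ with $b_i=0$. The set $S_m$ is obtained from $S'_m$ by dropping the equations with $b_i>0$. Hence $S_m\subseteq T^\alpha$ if and only if $S'_m\subseteq T'$. So we get exactly the monomials of $G^{(\alpha,\beta)}$.

If $o(m)>0$, replacing $m$ by $m+b$ raises $o(m)$ by one, and changes neither $S_m$ nor the admissible sets $I$. This gives the last assertion.
\end{proof}

\subsection{Mixed Hodge structures}
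Assume that $Y_0=g^{-1}(0)\in\mathcal C$, and let $\alpha\in(\mathbb Q\cap[0,1])^n$. We equip $G^\alpha$ with the differential $\nabla=d-\sum_{\alpha_s>0}\alpha_s\,(dg_s/g_s)\wedge$ and with the filtration $F$ by the degree of forms. Put
\[
H^j_\alpha(Y)=H^j(Y_\bullet,(G^\alpha,\nabla)),\qquad H_\alpha^{p,q}(Y)=H^q(Y_\bullet,G^{\alpha,p}).
\]
For $\alpha=0$ these groups are $H^j(Y_0,\C)$ and $\Hd^{p,q}(Y_0)$, by \eqref{bc} and Lemma \ref{basic} $(2)$. Since $T^\alpha\subseteq T^0$ and $G(A,S)$ is a module over $\Omega^\bullet_S$, the action of $\Omega^\bullet$ on $G^\alpha$ factors through $G^0$. Thus $H^*(Y_0,\C)$ acts on $H^*_\alpha(Y)$, and a Dolbeault class of $Y$ acts on $H_\alpha^{*,*}(Y)$ through its restriction to $Y_0$.

On any space over $B$, let $\iota_s$ be the inclusion of $\{g_s\ne0\}$, and let $L_s^\beta$ be the local system spanned by the branches of $g_s^\beta$. For a complex $\mathcal F$ of sheaves of $\C$-vector spaces, set
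\[
\psi_s^0\mathcal F=\mathcal F_{\{g_s=0\}},\qquad\psi_s^\beta\mathcal F=\bigl(R\iota_{s*}(L_s^\beta\otimes\iota_s^{-1}\mathcal F)\bigr)_{\{g_s=0\}}\quad(\beta>0),
\]
where the subscript means restriction followed by extension by zero. The functor $\Psi^\alpha=\psi_n^{\alpha_n}\circ\cdots\circ\psi_1^{\alpha_1}$ preserves $D^{\ge k}$. It commutes with proper direct images and with cup product by a cohomology class of the space. Finally, put $\alpha^*_s=1-\alpha_s$ if $0<\alpha_s<1$, and $\alpha_s^*=\alpha_s$ otherwise.

\begin{lem}\label{MHS}
$(1)$ There is a natural $H^*(Y,\C)$-linear isomorphism $H_\alpha^*(Y)\cong\mathcal H^*(\Psi^\alpha Rg_*\C_Y)_0$.

$(2)$ We have $H_\alpha^{p,q}(Y)=\gr_F^pH_\alpha^{p+q}(Y)$, and $F$ is the Hodge filtration of a real mixed Hodge structure on $H^*_\alpha(Y)\oplus H^*_{\alpha^*}(Y)$. The action of $H^*(Y_0)$ is a morphism of mixed Hodge structures. So is the pullback by an adapted morphism $Y_\bullet\to X_\bullet$ of such diagrams over $B$.
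\end{lem}
\begin{proof}
Components on which $g_s\equiv0$ for some $s$ with $\alpha_s>0$ contribute nothing to any of the complexes below. Let $M$ be one of the other components and $A=A^\alpha$. Let $\iota:M-|A|\to M$ be the inclusion and $L=\bigotimes_{\alpha_s>0}L_s^{\alpha_s}$. Denote by $H$ the union of the components of $|A|$ with nonintegral coefficient.

\emph{Step 1: a local computation.} Let $W_w\subseteq G(A,T)$ be the image of
\[
\Omega^{\le w}_M(\log|A|)\wedge\Omega_M^\bullet(\log H)(-\lceil A\rceil).
\]
Its monomials are those for which at most $w$ indices $i\in I$ satisfy $m_i=a_i$. A pullback $u^*$ preserves $W$, because poles along $H$ pull back to poles along divisors on which $u^*\lceil A\rceil$ strictly exceeds $u^*A$.

Locally $\nabla$ is conjugate, by a unit, to $d-\sum a_i\,(dz_i/z_i)\wedge$. This operator sends $\omega_{m,I}$ to $\sum(m_i-a_i)(dz_i/z_i)\wedge\omega_{m,I}$. Hence it acts on $G(A,T)$ and preserves $W$. Its anticommutator with contraction by $\sum z_i\partial/\partial z_i$ multiplies $\omega_{m,I}$ by $\sum(m_i-a_i)$. The monomials with $m\neq a$ therefore form a filtered acyclic complex.

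What remains is zero at a point of $H$. At other points it is $z^a$ times the exterior algebra on the $dz_i/z_i$ with $a_i>0$, with zero differential. In both cases this is the stalk of $R\iota_*L$. Writing $\tau$ for the canonical filtration, we obtain filtered quasi-isomorphisms
\begin{equation}\label{comparison}
(R\iota_*L,\tau)|_T\longrightarrow(R\iota_*\Omega^\bullet_{M-|A|},\tau)|_T\longleftarrow(\Omega\langle A\rangle,\tau)|_T\longrightarrow(G(A,T),W),
\end{equation}
where the complexes of forms carry $\nabla$. They commute with pullbacks.

\emph{Step 2: proof of $(1)$.} If the restrictions to $\{g_s=0\}$ are omitted in the definition of $\Psi^\alpha\C_M$, the result is $R\iota_*L$. So there is a natural map $R\iota_*L\to\Psi^\alpha\C_M$. We claim that it identifies $\Psi^\alpha\C_M$ with $(R\iota_*L)_{T^\alpha}$, and we prove this for the initial segments of $\alpha$ by induction on the length $s$.

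The step with $\alpha_s=0$ is trivial. For $\alpha_s>0$ we use the notation $b$, $T'$ from the proof of Lemma \ref{filtration}. Locally $M=M_1\times M_2$, where $M_1$ carries the variables with $b_i>0$. Then $T'=M_1\times T_2$, the set $\{g_s\ne0\}$ has the form $M_1^*\times M_2$, and the local systems are exterior tensor products. By the K\"unneth formula, $R\iota_{s*}$ commutes here with restriction to $T'$. This proves the claim.

Now \eqref{comparison} gives $R\varepsilon_*(G^\alpha,\nabla)\cong R\varepsilon_*\Psi^\alpha\C_{Y_\bullet}\cong\Psi^\alpha\C_Y$, compatibly with pullbacks and cup products. Applying $Rg_*$ proves $(1)$.

\emph{Step 3: a single stratum.} Let $S\subseteq T^\alpha$ be a stratum. It is compact and projective over $Y_0$, so $S\in\mathcal C$. If $S\subseteq H$, then $G(A,S)=0$. Otherwise the residues give
\begin{equation}\label{residue}
\gr^W_wG(A,S)\cong\bigoplus_J\Omega^{\bullet-w}_{S_J}(\log H)\otimes\OO_M(-\lceil A\rceil)|_{S_J}.
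\end{equation}
Here $J$ runs over the sets of $w$ components of $|A|$ with integral coefficient, and $S_J$ is the intersection of $S$ with these components. Some of them may contain $S$.

Up to the shift, each summand is the logarithmic de Rham complex of the canonical extension of a rank one local system $L_J$ of finite order on $S_J-H$. By \cite[Lemma 3.22]{EV}, it is an eigenspace of the direct image of the logarithmic de Rham complex of a resolved cyclic cover. This cover is again in $\mathcal C$. Hence the Hodge spectral sequence of the summand degenerates, and $H^j(S_J-H,L_J\oplus\overline{L}_J)$ is a real mixed Hodge structure of weights $\ge j$ \cite{D2,F2}. The monodromy around every component of $H$ is nontrivial, so this group equals the one with compact supports, which has weights $\le j$. Thus it is pure of weight $j$.

We have $T^{\alpha^*}=T^\alpha$. The local system attached to $\alpha^*$ is isomorphic to $\overline L$, by an isomorphism which we fix on the base. So $L\oplus\overline L$ is the complexification of a real local system, compatibly with pullbacks. As in \cite[Section 3.1]{D2}, the residue map \eqref{residue} respects the real structures after the Tate twist by $-w$. Consequently \eqref{comparison} makes
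\[
K_S=G(A^\alpha,S)\oplus G(A^{\alpha^*},S)
\]
a real cohomological mixed Hodge complex on $S$.

\emph{Step 4: proof of $(2)$.} Let $\Sigma$ be the finite set of pairs $(\mu,S)$, where $S\subseteq T^\alpha$ is a stratum of $Y_\mu$. Put $(\mu,S)\ge(\nu,S')$ if $\mu\ge\nu$ and $S$ is mapped into $S'$. For fixed $(\mu,S)$ and $\nu\le\mu$, there is a smallest such $S'$. By cofinality, the total complex \eqref{tot} over $\Sigma$ can therefore be computed first over the strata of each $Y_\mu$ and then over $\mu$. By Lemma \ref{basic} $(2)$, the $K_S$ compute both $H^*_\alpha\oplus H^*_{\alpha^*}$ and $H^{*,*}_\alpha\oplus H^{*,*}_{\alpha^*}$.

The $K_S$ form a cohomological mixed Hodge complex on the simplicial manifold given by the nerve of $\Sigma$. By \cite[Section 8.1]{D3}, the total complex is a mixed Hodge complex, whose $w$-th weight step is $W_{w+l}$ in simplicial degree $l$. Hence its cohomology is a mixed Hodge structure and the spectral sequence of $F$ degenerates at $E_1$.

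For $\alpha=0$ the same construction gives the mixed Hodge structure of $Y_0$, and the corresponding ordered set contains $\Sigma$. The products $\Omega^\bullet_S\otimes K_S\to K_S$ respect $F$, $W$ and the real structure, and the Alexander-Whitney product adds simplicial degrees. So the action of $H^*(Y_0)$ is a morphism of mixed Hodge structures.

Given $Y_\bullet\to X_\bullet$, send $(\mu,S)$ to the smallest stratum of $X_\mu$ containing the image of $S$. This map is order preserving, because inverse images of strata are unions of strata. It induces a morphism of mixed Hodge complexes, which computes the pullback.
\end{proof}

\subsection{A proof of Proposition \ref{principle}}
We may assume that $X$ is a closed subspace of a polydisc $B$ with coordinates $t_1,\ldots,t_n$, and that $x=0$. Choose a hyperresolution $Y_\bullet\to X_\bullet$ adapted to the hyperplanes $\{t_s=0\}$. The above constructions apply to both $X\to B$ and $Y\to B$, and we denote both maps by $g$.

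Let $\mathcal F$ stand for one of the sheaves $G^\alpha$, $\NN^\beta$, $\NN^\beta/\NN^{\beta'}$, taken on both diagrams. Choose Dolbeault cocycles on $Y_\bullet$ representing the $e_i$. They define $\OO_B$-linear morphisms of complexes
\[
\sum_if^*(\bullet)\cup e_i:\bigoplus_iR(g\varepsilon)_*\mathcal F^{p-u_i}_{X_\bullet}[-v_i]\longrightarrow R(g\varepsilon)_*\mathcal F^p_{Y_\bullet}.
\]
Let $C^p(\mathcal F)$ be the stalk of the cone at $0$. It is exact in $\mathcal F$, and its cohomology is finitely generated over $\OO_{B,0}$ by Grauert's direct image theorem. Call $\mathcal F$ \emph{good} if $H^q(C^p(\mathcal F))=0$ for $p+q<k$. We have to show that $G^\emptyset$ is good. We prove, by descending induction on the length, that $G^\alpha$ is good whenever the entries of $\alpha$ lie in $[0,1]$.

Let $\alpha$ have length $n$. By $(i)$, the cone of $\lambda:\C_X\otimes V\to Rf_*\C_Y$ lies in $D^{\ge k}$, and so does its image under $\Psi^\alpha$. By Lemma \ref{MHS} $(1)$, the map
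\[
H_\alpha^*(X)\otimes V\longrightarrow H^*_\alpha(Y),\qquad\xi\otimes v\longmapsto f^*\xi\cup\lambda_x(v),
\]
is a $k$-isomorphism. The same holds for $\alpha^*$. By $(ii)$ and Lemma \ref{MHS} $(2)$, the direct sum of these two maps is a morphism of mixed Hodge structures, hence strict for $F$. So they remain $k$-isomorphisms after passing to $\gr_F$. By $(iii)$ and Lemma \ref{MHS} $(2)$, this says that
\[
\sum_if^*(\bullet)\cup e_i:\bigoplus_iH_\alpha^{p-u_i,q-v_i}(X)\longrightarrow H_\alpha^{p,q}(Y)
\]
is a $k$-isomorphism. Thus $G^\alpha$ is good.

Let $\alpha$ have length $s-1<n$, and put $\NN=\NN^{1/N}$. By Lemma \ref{filtration} and the induction hypothesis, $G^\alpha/\NN$ and $\NN/t_s\NN=\NN^{1/N}/\NN^{1+1/N}$ are good. Since $t_s$ is injective on $\NN$, we have injections
\[
H^q(C^p(\NN))/t_sH^q(C^p(\NN))\hookrightarrow H^q(C^p(\NN/t_s\NN)).
\]
By Nakayama's lemma $\NN$ is good, and therefore $G^\alpha$ is good. \qed

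\section{A proof of Theorem \ref{LH}}
We prove the stronger statement that \eqref{sheafLH} is an isomorphism in $D^b(\OO_X)$.

\begin{proof}
It suffices to show that $\mathcal K^p$ is acyclic at each point $x\in X$.

Suppose first that $Y_x\in\mathcal C$, and put $V=H^*(Y_x,\R)$. After shrinking $X$, the identity of $V$ lifts to $\lambda:V\to H^*(Y,\R)$, and by $(a)$ all $\lambda_y$ are bijective. Proposition \ref{principle} applies with $k=\infty$.

Otherwise, by $(b)$ and properness, we may assume that $f$ is a submersion. Let $X_\bullet$ be a hyperresolution of $X$. By \eqref{bc}, the manifolds $Y\times_XX_\mu$ compute $\DB^p_Y$. Filtering \eqref{tot} by $l$, we reduce to the maps $Y\times_XX_\mu\to X_\mu$, that is, to the case where $X$ is a manifold.

Filter $\Omega^p_Y$ by the images of $f^*\Omega_X^s\otimes\Omega_Y^{p-s}$, and place the $i$-th summand of the source of \eqref{sheafLH} in filtration degree $p-u_i$. The graded pieces of \eqref{sheafLH} are the tensor products of $\Omega_X^{p-u}$ with the morphisms
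\[
\bigoplus_{u_i=u}\OO_X[-v_i]\longrightarrow Rf_*\Omega^u_{Y/X}
\]
defined by the $e_i$. By Grauert's base change theorem \cite[Chapter III]{BS}, the target is locally a bounded complex of free modules of finite rank, whose fiber at $x$ computes $\Hd^{u,*}(Y_x)$. So the cone has acyclic fiber at $x$, and it is acyclic at $x$ by Nakayama's lemma.
\end{proof}

\begin{rem}\label{exa}
Condition $(a)$ is needed even for finite maps. Let $Y$ be the disjoint union of the curve $\{w(w-t)=0\}\subseteq\C^2$ and a point. Map the curve to $\C$ by $t$ and the point to $0$. Every fiber consists of two points. They are separated by the function $e$ which equals $w$ on the curve and $1$ at the extra point. So $1$, $e$ restrict to a basis on each fiber. But $\Hd^{0,0}(Y)$ has $t$-torsion, hence is not a free $\OO(\C)$-module.
\end{rem}

\begin{rem}\label{exb}
Condition $(b)$ is needed even if $X$ is a disc and $Y$ is a manifold. Let $Q$ be the square of an elliptic curve, and let $\sigma$ be its automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $\kappa^{\pm1}$, $\kappa>1$. On $\Hd^{*,*}(Q)$ the map $\sigma^*$ is diagonalizable with eigenvalues $\kappa^j$, $|j|\le2$. Choose $0\ne\xi\in\Hd^{1,1}(Q)$ with $\sigma^*\xi=\kappa^{-2}\xi$. For a small disc $\Delta$ and $P=\C^2-\{0\}$, put
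\[
\gamma(s,w,y)=(-s,\,-\kappa^2e^{s^2}w,\,\sigma y),\qquad Y=(\Delta\times P\times Q)/\langle\gamma\rangle,\qquad t=f(s,w,y)=s^2.
\]
The reduced fibers are $Y_0=(P\times Q)/\langle\gamma\rangle$ and $Y_t=(P\times Q)/\langle\gamma^2\rangle$ for $t\neq0$. The cohomology of such a quotient is given by the Wang sequence, in terms of the kernel and cokernel of $\gamma^*-1$ or $\gamma^{*2}-1$. On singular cohomology $\gamma^*$ is diagonalizable with positive eigenvalues. So $H^*(Y,\R)\to H^*(Y_t,\R)$ is bijective for all $t$, and $(a)$ holds.

The groups $\Hd^{*,*}(P)$ consist of Laurent series, on which the homotheties act with weights $m\in\mathbb Z$. The weight zero part is spanned by $1$ and the \v Cech class $\beta\in\Hd^{2,1}(P)$ of $d\log w_1\wedge d\log w_2$. The eigenvalues on $\Hd^{*,*}(P\times Q)$ are $(-1)^m\kappa^{2m+j}$ for $t=0$, and $\kappa^{4m+2j}e^{2mt}$ for $t\ne0$. For each small $t$ they are bounded away from $1$, unless $m=j=0$.

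The classes in $\langle1,\beta\rangle\otimes\Hd^{*,*}(Q)^\sigma$ are $\gamma$-invariant on $\Delta\times P\times Q$, because the cocycles $dt\wedge d\log w_i$ are coboundaries. So a basis of this space descends to $Y$. These classes, and their products with the class in $\Hd^{0,1}(Y)$ defined by the infinite cyclic covering, restrict to a basis on every fiber.

On the other hand, $\gamma^*-1$ acts as $e^t-1$ on the direct summand $\{\varphi(t)sw_1\xi\}$ of $\Hd^{1,1}(\Delta\times P\times Q)$, where $\varphi$ is holomorphic. Hence $\Hd^{1,2}(Y)$ has nonzero $t$-torsion, and the conclusion of Theorem \ref{LH} fails.
\end{rem}

\section{A proof of Theorem \ref{main}}
We first construct the Gysin map. In \cite[Lemma 4.4]{M1} the self-intersection formula is proved for blow-ups of manifolds along Stein centers. With the construction below it holds on the level of forms.

\begin{lem}[Self-intersection formula]\label{gysin}
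Let $i:E\to Y$ be an effective Cartier divisor in a complex space, and $h$ the first Chern class of $\OO_Y(E)|_E$. There are natural morphisms $i_*:\DB_E^p\to\DB_Y^{p+1}[1]$ in $D^b(\OO_Y)$ such that
\[
i^*\circ i_*=h\cup\bullet.
\]
If $Y$ and $E$ are smooth, $i_*$ is the pushforward of currents.
\end{lem}
\begin{proof}
Choose a hermitian metric on $\OO_Y(E)$ and a hyperresolution adapted to $E$. On each $Y_\mu$, let $c$ be the Chern form and $E_\mu$ the reduced inverse image of $E$. Let $\mathcal J^p$ be the kernel of $\Omega^p_{Y_\mu}\to G^p(0,E_\mu)$. It vanishes on the components contained in $E_\mu$, and it equals $\Omega^p(\log E_\mu)(-E_\mu)$ on the others. Put $\mathcal J^{p,q}=\mathcal J^p\otimes\mathcal A^{0,q}\subseteq\mathcal A^{p,q}$ and
\[
\mathcal B^{p,q}=\mathcal A^{p,q}\oplus\mathcal J^{p,q+1},\qquad\delta(\varphi,\chi)=(\bar\partial\varphi-\chi,\,-\bar\partial\chi).
\]
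The map $(\varphi,\chi)\mapsto\varphi\bmod\mathcal J$ is a quasi-isomorphism onto the Dolbeault resolution of $G^p(0,E_\mu)$. By \eqref{bc} and Lemma \ref{basic} $(2)$, the complexes $\mathcal B^{p,\bullet}$ compute $\DB_E^p$.

Let $\zeta$ be the canonical section of $\OO_Y(E)$. On the components not contained in $E_\mu$ put $\eta=\frac{\sqrt{-1}}{2\pi}\partial\log|\zeta|^2$, and on the others put $\eta=0$. Then $\bar\partial\eta=c$ outside $E_\mu$. Since $\eta$ has logarithmic poles, $\eta\wedge\mathcal J^{p,q}\subseteq\mathcal J^{p+1,q}$. Define
\[
\Gamma:\mathcal B^{p,q}\to\mathcal A^{p+1,q+1},\qquad\Gamma(\varphi,\chi)=c\wedge\varphi-\eta\wedge\chi.
\]
This map is $\OO$-linear and commutes with pullbacks. Moreover
\[
\bar\partial\Gamma(\varphi,\chi)=c\wedge\bar\partial\varphi-c\wedge\chi+\eta\wedge\bar\partial\chi=\Gamma\delta(\varphi,\chi).
\]
So $\Gamma$ defines a morphism $i_*$. The congruence $\Gamma(\varphi,\chi)\equiv c\wedge\varphi\bmod\mathcal J$ is the self-intersection formula.

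A change of metric adds $\bar\partial\theta$ to $c$ and $\theta\wedge\chi$ to $\eta\wedge\chi$, for a smooth form $\theta$. It changes $\Gamma$ by the homotopy $(\varphi,\chi)\mapsto\theta\wedge\varphi$. Two adapted hyperresolutions are dominated by an adapted hyperresolution of their fiber product. Hence $i_*$ is independent of the choices.

If $Y$ and $E$ are smooth, take $Y_\bullet=Y$. By the Poincar\'e-Lelong formula, $\bar\partial\eta=c-[E]$ as currents. Therefore $(\varphi,\chi)\mapsto\eta\wedge\varphi$ is a homotopy between $\Gamma$ and $(\varphi,\chi)\mapsto[E]\wedge\varphi$.
\end{proof}

We return to the notation of Theorem \ref{main} and consider
\[
\Lambda^p=\sum_{i=0}^{r-1}\rho^*(\bullet)\cup h^i:\bigoplus_{i=0}^{r-1}\DB_Z^{p-i}[-i]\longrightarrow R\rho_*\DB_E^p.
\]
The next step is the argument of \cite[Proposition 4.5]{M1}, expressed with cones. It needs no assumption on $X$ or $Z$.

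\begin{prop}\label{cones}
For every $p$, the cones of $\Phi^p$ and $\Lambda^p$ are isomorphic in $D^b(\OO_X)$.
\end{prop}
\begin{proof}
Put $\mathcal S=\bigoplus_{i=1}^{r-1}\DB_Z^{p-i}[-i]$. By the octahedral axiom, $\Cone(\Phi^p)$ is the cone of the morphism $\mathcal S\to\Cone(\pi^*)$ induced by $\sum_{i\ge1}i_{E*}\circ(h^{i-1}\cup)\circ\rho^*$. Likewise $\Cone(\Lambda^p)$ is the cone of the morphism $\mathcal S\to\Cone(\rho^*)$ induced by $\sum_{i\ge1}(h^i\cup)\circ\rho^*$. By Theorem \ref{GN} $(2)$, $i_E^*$ induces an isomorphism $\Cone(\pi^*)\to\Cone(\rho^*)$. By Lemma \ref{gysin}, it carries the first morphism to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the condition
\begin{equation}\label{star}
\mathcal H^q(\Cone(\Lambda^p))=0\quad\text{for }p+q<k.
\end{equation}
By Proposition \ref{cones}, it is equivalent to the same condition for $\Phi^p$. Hence it holds if and only if all $\Phi_U$ are $k$-isomorphisms: use the hypercohomology spectral sequence in one direction, and pass to stalks in the other.

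Assume that all maps \eqref{fibermap} are $k$-isomorphisms. The fibers of $\rho$ are projective, and $h^i$ is a real Hodge class of type $(i,i)$ on them. So Proposition \ref{principle} applies to $\rho$ at every point of $Z$, with $V=\bigoplus_{i=0}^{r-1}\R(-i)[-2i]$ and with $\lambda$ and the $e_i$ given by the powers of $h$. This proves \eqref{star}.

Conversely, assume \eqref{star}. The Chern form $c$ is $d$-closed of type $(1,1)$. Thus $\sum_i\rho^*(\bullet)\wedge c^i$ is a filtered morphism between the de Rham complexes of hyperresolutions, if the filtration of the $i$-th summand is shifted by $i$. It represents
\[
\bigoplus_{i=0}^{r-1}\C_Z[-2i]\longrightarrow R\rho_*\C_E,
\]
and its graded pieces are the $\Lambda^p[-p]$. The filtration is finite, so the cone of this morphism lies in $D^{\ge k}$. Taking stalks, we see that the maps \eqref{fibermap} are $k$-isomorphisms.

For $k=\infty$ we have shown that $(2)$ and $(3)$ are both equivalent to the bijectivity of all maps \eqref{fibermap}. This clearly implies $(1)$. Conversely, a fiber with the Betti numbers of $\PP^{r-1}$ has dimension $r-1$. Since $-h$ is ample on it, the classes $1,h,\ldots,h^{r-1}$ are nonzero, and \eqref{fibermap} is bijective.
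\end{proof}

\begin{rem}
We may tensor the isomorphism $(3)$ with a vector bundle and take cohomology with any family of supports on $X$. So the twisted formulas of \cite{RYY2,M2,M3} also extend to all blow-ups satisfying $(1)$.
\end{rem}

\begin{rem}\label{kahler}
With K\"ahler differentials in place of $\DB^p$, the formula already fails for $Z=\{x=y^2=0\}\subseteq\C^2$. The surface $\widetilde X$ has an ordinary double point, so $H^0(\widetilde X,\Omega^3_{\widetilde X})\ne0$, while the other side of the formula vanishes in bidegree $(3,0)$.
\end{rem}

\section{Applications}
\subsection{Singular and weighted centers}
\begin{cor}
The map $\Phi_X$ is an isomorphism for all $p$, $q$ in each of the following cases:

$(1)$ $X$ is any complex space and $Z$ is locally defined by a regular sequence of length $r$,

$(2)$ $\pi$ is a weighted blow-up of a manifold along a connected submanifold of codimension $r$,

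$(3)$ $X$ is a compact orbifold and $\pi$ is given, in each chart $M/G$, by blowing up a $G$-invariant submanifold of codimension $r$.
\end{cor}
\begin{proof}
In case $(2)$, $\pi$ is the blow-up of the ideal of functions of weight at least $N$. In case $(3)$, it is the blow-up of the ideal of invariant functions vanishing to order at least $N$ along the center. Here $N$ is sufficiently divisible. In the three cases the reduced fibers are $\PP^{r-1}$, weighted projective spaces, and finite quotients of $\PP^{r-1}$. So Theorem \ref{main} applies.
\end{proof}

\subsection{Hypersurfaces}
For the blow-ups which occur in the resolution of a hypersurface, the formula always holds in low degrees.

\begin{cor}
Let $X$ be a hypersurface in a complex manifold, with arbitrary singularities, and $Z\subseteq X$ a connected smooth subspace of codimension $r\geq2$ in $X$.

$(1)$ $\Phi_X$ is bijective for $p+q<r-1$ and injective for $p+q=r-1$.

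$(2)$ Suppose that $X$ has multiplicity two at a general point of $Z$. Then all $\Phi_U$ are isomorphisms if and only if the Hessian of a local equation of $X$ has odd rank at every point of $Z$.
\end{cor}
\begin{proof}
The fiber $\pi^{-1}(z)$ is the zero set in $\PP^r$ of the value at $z$ of the initial form of the equation along $Z$. So it is $\PP^r$ or a hypersurface. By the Lefschetz hyperplane theorem, \eqref{fibermap} is an $(r-1)$-isomorphism, which gives $(1)$. In $(2)$ the fiber is defined by the Hessian. The zero set of a quadratic form in $\PP^r$ has the Betti numbers of $\PP^{r-1}$ exactly when the rank is odd.
\end{proof}

For instance, the formula holds for $X=\{x^2+tyz=0\}\subseteq\C^4$ blown up along the $t$-axis. Here smooth conics degenerate to a double line, and $E\to Z$ is not a fiber bundle.

\subsection{The defect of the formula}
When the fibers have additional cohomology, the two theorems together measure its contribution.

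\begin{cor}
In the notation of Theorem \ref{main}, assume that the sheaves $R^j\rho_*\R$ are locally constant. Let $e_i\in\Hd^{u_i,v_i}(E)$, $1\le i\le m$, be classes such that $1,h,\ldots,h^{r-1},e_1,\ldots,e_m$ restrict to a basis on each fiber. Then there are long exact sequences
\[
\cdots\to\Hd^{p,q}(X)\oplus\bigoplus_{i=1}^{r-1}\Hd^{p-i,q-i}(Z)\xrightarrow{\Phi_X}\Hd^{p,q}(\widetilde X)\to\bigoplus_{i=1}^m\Hd^{p-u_i,q-v_i}(Z)\to\cdots.
\]
\end{cor}
\begin{proof}
By Section 3, $\Cone(\Lambda^p)\cong\bigoplus_{i=1}^m\DB_Z^{p-u_i}[-v_i]$. Now apply Proposition \ref{cones}.
\end{proof}

The assumptions can always be met if $Z$ is supported at a point and $\dim E=r-1$. For the vertex of the cone over a smooth curve of genus $g$, which is the counterexample in \cite{LR}, the third term is $\C^g$ in the bidegrees $(1,0)$ and $(0,1)$ and vanishes otherwise.

\end{document}
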